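\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Universality of Fractional Charges in the Lattice Log-Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The filling fractions of a $\beta$-matrix model with many narrow cuts follow the lattice log-gas. We study this gas near a rational density $p/q$. At low temperature every excess particle splits into $q$ charges of size $1/q$, and we prove that these charges form a $\beta$-ensemble with the new parameter $\beta/q^2$. The limit is the circular ensemble when their number is fixed, and $\Sine_{\beta/q^2}$ when their number diverges while the density tends to $p/q$. This holds for $\beta\ge b_0q^2$ with $b_0$ universal. If a strong enough finite-range repulsion is added, it holds for every $\beta$ above the predicted crystallization threshold $2q^2$.
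\end{abstract}

\section{Introduction}

This paper proves a universality theorem for log-gases with a very large number of cuts. For a fixed number of cuts, the local statistics of a regular $\beta$-matrix model are those of the Gaussian ensemble. This was shown by Bourgade, Erd\H{o}s and Yau \cite{BEY} and by Bekerman, Figalli and Guionnet \cite{BFG} for one cut, and by Shcherbina \cite{Shc} and Bekerman \cite{Bek} for several. The bulk limit $\Sine_\beta$ has since been characterized by its free energy \cite{EHL}, by the DLR equations \cite{DHLM,As,CL} and by loop equations \cite{BH}. The geometry of the cuts is remembered by the filling fractions, which are asymptotically a discrete Gaussian vector \cite{BG}.

Confine now the particles to $M$ arcs of length $\sigma$ around the $M$-th roots of unity. An arc with $j$ particles contributes a factor of order $\sigma^{j+\beta j(j-1)/2}$. As $\sigma\to0$ the filling numbers therefore take two consecutive values, and the surplus particles follow the lattice log-gas of Gaudin \cite{Gau}. For general $\beta$ this gas lacks the discrete loop equations which give Gaussian fluctuations in \cite{BGG}. Narayan and Shastry \cite{NS} predicted, using a gas of kinks and a duality, that at density $1/q$ it crystallizes at $\beta=2q^2$. Its ground states are those of Hubbard \cite{Hub} and of Pokrovsky and Uimin \cite{PU}, and the fractional charge of their domain walls is classical in physics \cite{Hub,FVB}. The closest rigorous works we know concern chains with inverse-square couplings: long-range order for the Ising chain \cite{FS,IN}, and localization \cite{FZ} and high-temperature fluctuations \cite{Gar} for the discrete Gaussian chain. They do not describe the law of the domain walls.

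Here we determine this law at positive temperature, and find that it is again a $\beta$-ensemble. Section 2 contains a contour estimate, and Section 3 derives from it a limiting profile. Section 4 introduces exchange maps between two independent samples, which take the place of the transport maps of \cite{BFG,Bek}. Section 5 proves the main results, Theorems \ref{main} and \ref{fixed}.

\medskip
Fix coprime integers $0<p<q$ and real numbers $\beta>0$, $\kappa\ge0$. Let $W(r)=\frac\kappa2(2q-r)_+^2$. On configurations $\eta\in\{0,1\}^{\Z_M}$ with $N$ particles we consider
\begin{equation}\label{model}
\PP(\eta)\ \propto\prod_{\{x,y\}\subset\Z_M}\Big(\big|e^{2\pi ix/M}-e^{2\pi iy/M}\big|^\beta\, e^{-W(\dist(x,y))}\Big)^{\eta_x\eta_y}.
\end{equation}
The lattice log-gas itself is the case $\kappa=0$. We write $\rho=p/q$ and $b=\beta/q^2$. In Proposition \ref{peierls} we construct a finite function $\kappa_0$ on $(2,\infty)$, independent of $p$ and $q$, which vanishes on $[b_0,\infty)$ for a universal constant $b_0$.

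\begin{hyp}\label{hyp}
We have $b>2$ and $\kappa\ge\kappa_0(b)$. In particular $\kappa=0$, $\beta\ge b_0q^2$ is allowed.
\end{hyp}

\noindent\textbf{Notations}
\begin{itemize}
\item $k=qN-pM$ is the excess charge in units of $1/q$. By particle-hole symmetry we assume $k\ge0$. We set $\bar k=\max(k,1)$ and $L=M/\bar k$.
\item We extend $\eta$ periodically to $\Z$. A height function of $\eta$ is a map $h:\Z\to\Z$ with $h(x)-h(x-1)=\eta_x$.
\item For $t\in\Z$, $g_t(x)=\lfloor(px+t)/q\rfloor$ is the ground state of level $t$.
\item For $f\in C^1_c(\R)$, $Y_M(f)=q\sum_{x\in\Z}f(x/L)(\eta_x-\rho)$.
\item $\mathrm{C}b\mathrm{E}_k$ is the law of $k$ points of $\R/k\Z$ with density proportional to $\prod_{i<j}|\sin(\pi(a_i-a_j)/k)|^b$, seen as a periodic subset of $\R$. It is empty for $k=0$.
\item $\Sine_b$ is the limit in law of $\mathrm{C}b\mathrm{E}_k$ as $k\to\infty$. It exists by \cite{KS}, agrees with the process of \cite{VV} by \cite{Nak}, and is simple and stationary with intensity $1$.
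\end{itemize}

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}. Let $k\to\infty$ with $k/M\to0$. Then for all $f\in C_c^1(\R)$,
\[
Y_M(f)\xrightarrow{\ \ \mathcal L\ \ }\sum_{a\in\Sine_{\beta/q^2}}f(a).
\]
\end{thm}

No rate is required of $k/M$. The theorem thus covers the case where one first takes the thermodynamic limit at a density $\rho'>p/q$ and then lets $\rho'$ decrease to $p/q$.

\begin{thm}\label{fixed}
Assume Hypothesis \ref{hyp}. Let $M\to\infty$ with $k\ge0$ fixed.
\begin{enumerate}
\item For all $f\in C_c^1(\R)$, $Y_M(f)$ converges in law to $\sum_{a\in\mathrm{C}b\mathrm{E}_k}f(a)$, where $b=\beta/q^2$.
\item With probability tending to $1$, there is a nondecreasing $t:\Z\to\Z$ with $t(x+M)=t(x)+k$ such that $\sum_{x=0}^{M-1}|h(x)-g_{t(x)}(x)|\le M/(100q)$.
\end{enumerate}
\end{thm}

For $k=0$ the gas is a crystal with $q$ phases, and its smooth linear statistics tend to zero. One additional particle gives $k=q$. It splits into $q$ domain walls, which are distributed as a circular ensemble with parameter $\beta/q^2$. The limits involve no Gaussian correction, and do not depend on $p$ or $\kappa$.

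\begin{rem}
For $\kappa=0$ we do not treat the range $2q^2<\beta<b_0q^2$, so the value of the critical temperature predicted in \cite{NS} is not proved here.
\end{rem}

A smooth transport map cannot act on a lattice. Moreover the crystal contains a positive density of thermal defects, so that cutting and pasting one configuration can change its energy by $\log L$. We therefore exchange pieces of two independent samples, at random points where an auxiliary percolation cancels the microscopic interaction exactly. This adapts cluster swapping \cite{She} and the coupling of \cite{ES}. The existence of such points is akin to the absence of percolation in \cite{AN}. The contour estimate is in the tradition of \cite{FS,FZ,IN}, and the last step uses convexity as in \cite{BEY,EHL}.

\section{Plateaus and Skeletons}
In this section $C$ denotes universal constants.

\subsection{Rewriting the model}
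Let $\mathcal H$ be the set of all height functions. Give $h\in\mathcal H$ the mass $\mu(h)=\PP(\eta)$, and let $\phi(x)=h(x)-Nx/M$, which is $M$-periodic. Let $J$ be the even function with $J(0)=J(1)=0$ and
\[
J(r)=-\beta\log(1-r^{-2})+W(r+1)-2W(r)+W(r-1),\qquad r\ge2.
\]
Then $J(r)\ge\beta/r^2+\kappa\mathbf 1_{r<2q}$ for $r\ge2$. For $r>2q$ we have $J(r)\le2\beta/r^2$ and $|J(r+1)-J(r)|\le C\beta/r^3$. Put $J_M(r)=\sum_jJ(r+jM)$. For large $M$ we have $\PP\propto e^{-H}$, where
\begin{equation}\label{H}
H=\frac12\sum_{x\in\Z_M}\sum_{r\ge2}J(r)\big(\phi(x+r)-\phi(x)\big)^2=\frac12\sum_{\{u,v\}\subset\Z_M}J_M(u-v)\big(\phi(u)-\phi(v)\big)^2.
\end{equation}
Indeed, for fixed $r$ the sum of the squares equals $2\sum_{\{y,y'\}}\eta_y\eta_{y'}\sum_j(r-|y-y'+jM|)_+$ plus a constant. So $H$ is a pair energy whose potential has second difference $J_M(d)$ for $2\le d\le M-2$. By the product formula for the sine, so does the potential in \eqref{model}. Both are symmetric under $d\mapsto M-d$, hence they differ by a constant.

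Following \cite{Hub}, set
\[
\omega(x,y)=\big(h(y)-h(x)-\lfloor\rho(y-x)\rfloor\big)\big(h(y)-h(x)-\lceil\rho(y-x)\rceil\big)\ge0 .
\]
It vanishes if $|x-y|\le1$, and identically if $h=g_t$. Since $\sum_{x\in\Z_M}(h(x+r)-h(x))=rN$, replacing the squares at any given distance $r$ in \eqref{H} by $\omega(x,x+r)$ changes $H$ by a constant.

The \emph{cell} $c\in\Z$ is $I_c=\{qc,\dots,qc+q-1\}$. We define
\[
m_c=\sum_{x\in I_c}(h-g_0)(x),\qquad\lambda_c=\frac12\sum_{x,y\in I_c}\omega(x,y),\qquad w^t_c=(m_c-t)^2+\lambda_c .
\]
If $h=g_t$ then $m_c=t$. The \emph{shape} of the cell is the vector $e=h-g_{m_c}$ on $I_c$, indexed by the residues $i=px+m_c \bmod q\in\{0,\dots,q-1\}$.

\begin{lem}\label{cells}
For all cells $c,c'$,
\begin{equation}\label{cellid}
\sum_{x\in I_c,\,y\in I_{c'}}\omega(x,y)=(m_c-m_{c'})^2+\lambda_c+\lambda_{c'} .
\end{equation}
Moreover $\sum_{I_c}|h-g_t|\le w_c^t$ and $\sum_{I_c}(h-g_t)^2\le2w_c^t$. Finally $\lambda_c$ depends only on the shape, and $\sum_{\rm shapes}e^{-\lambda}\le C$.
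\end{lem}

\begin{proof}
Let $\psi(x)=h(x)-\rho x$ and $D=\psi(y)-\psi(x)$. Then $\omega=D^2+B_1(y-x)D-B_2(y-x)$, where $B_1,B_2$ are $q$-periodic and $B_1$ is odd. The linear term disappears when summed over two cells. Since $\sum_{I_c}\psi=m_c-\frac{q-1}2$, the left side of \eqref{cellid} equals $(m_c-m_{c'})^2+qV_c+qV_{c'}$ minus a constant. Here $V_c$ is the sum of the squared deviations of $\psi$ from its mean on $I_c$. Taking $c=c'$ identifies $\lambda_c$ and gives \eqref{cellid}.

On $I_c$ we have $\psi=e_i+(m_c-i)/q$ with $\sum e_i=0$, and $\lambda_c=0$ when $e=0$. Therefore
\[
\lambda_c=\sum_{i=0}^{q-1}\big(qe_i^2+(q-1-2i)e_i\big).
\]
Each term is at least $e_i^2$. As $\sum_{I_c}|g_t-g_{t'}|=|t-t'|$, the two inequalities follow. The $i$-th term is also at least $(2i+1)|e_i|$ if $e_i<0$, and at least $(2(q-1-i)+1)e_i$ if $e_i>0$. So the sum over shapes is at most $\prod_{j\ge0}(1-e^{-2j-1})^{-2}$.
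\end{proof}

\subsection{The skeleton of a box}
Until the end of the section, $h$ is a function with increments in $\{0,1\}$ on the box formed by the cells $0,\dots,n-1$, with $n\ge2$. We put
\[
H_n(h)=\frac12\sum_{0\le x<y<qn}J(y-x)\omega(x,y),\qquad Z_n=\sum_he^{-H_n(h)},
\]
where sums over $h$ are taken modulo additive constants.

Let $\theta,\eps\in(0,10^{-3})$ be parameters, $\alpha=\theta/4$ and $c_\alpha=2-2^{1-\alpha}$. For a set $Q$ of cells write $w^t(Q)=\sum_{c\in Q}w^t_c$. The \emph{plateaus of level $t$} form the smallest family of intervals of cells with the following two properties.
\begin{itemize}
\item A single cell with $w^t_c=0$ is a plateau.
\item Let $P,Q,P'$ be consecutive intervals, with $Q$ possibly empty. If $P,P'$ are plateaus and $w^t(Q)\le c_\alpha\eps\min(|P|,|P'|)^{1-\alpha}$, then $P\cup Q\cup P'$ is a plateau.
\end{itemize}

\begin{lem}\label{plateau}
Let $P$ be a plateau of level $t$.
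\begin{enumerate}
\item $w^t(P)\le\eps(|P|-|P|^{1-\alpha})$.
\item $w^t(I)\le2\eps|I|$ for every initial or final segment $I$ of $P$.
\item $w^t(I)\le2\eps|I|+|P|^{1-\alpha}$ for every interval $I\subset P$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction. The first claim follows from $x^{1-\alpha}+y^{1-\alpha}-(x+y)^{1-\alpha}\ge c_\alpha\min(x,y)^{1-\alpha}$. For the second, an initial segment of $P\cup Q\cup P'$ which goes beyond $P$ and contains $j$ cells of $P'$ has weight at most $\eps|P|+\eps|P|+2\eps j$. For the third, an interval contained in neither $P$ nor $P'$ consists of a final segment of $P$, a part of $Q$ and an initial segment of $P'$.
\end{proof}

In particular $h=g_t$ on the ten first and ten last cells of $P$. Summation by parts also gives
\begin{equation}\label{abel}
\sum_{c\in P}w^t_cf(c)\le2\eps\sum_{c\in P}f(c)\qquad\text{for monotone }f\ge0.
\end{equation}

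Partition the box into as few \emph{pieces} $P_1,\dots,P_\nu$ as possible, each being a plateau or a single cell with $\lambda_c>0$. Ties are broken by a fixed rule. Let $t_i$ be the level of $P_i$, equal to $m_c$ for a single cell. The \emph{skeleton} consists of the lengths $|P_i|$, the differences $t_i-t_1$, and the shapes of the single cells with $\lambda_c>0$.

Let $\hat h$ equal $g_{t_i}$ on each plateau and $h$ elsewhere. It has increments in $\{0,1\}$, since it agrees with $h$ around the junctions. Denote its cell variables by $\hat m_c,\hat\lambda_c$, and define
\[
\K=\sum_i(t_{i+1}-t_i)^2+\sum_c\hat\lambda_c,\qquad
E=\sum_{c'-c\ge2}\frac{(\hat m_c-\hat m_{c'})^2+\hat\lambda_c+\hat\lambda_{c'}}{(c'-c+1)^2},\qquad
\NN=\sum_{i\ne i^*}\log|P_i|,
\]
where $P_{i^*}$ is a longest piece. By minimality, adjacent plateaus have different levels, so $\nu-1\le2\K$. By \eqref{cellid} and the lower bound on $J$,
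\begin{equation}\label{Xi}
H_n(\hat h)\ge\Xi:=\frac b2E+\frac12\Big(\frac b4+\kappa\Big)\K .
\end{equation}

\begin{lem}\label{entropy}
We have $\NN\le(1+C\theta)E+C_\theta\log(1/\eps)\K$, where $C_\theta$ depends only on $\theta$.
\end{lem}

\begin{proof}
For real $\ell\ge1$, call \emph{link} the interval between two consecutive pieces of length greater than $\ell$. Let $\gamma(\ell)$ be the number of links. Then $\gamma\le2\K$ and $\NN=\int_1^\infty\gamma(\ell)\,d\ell/\ell$.

Let $\ell\ge\ell_0=(C_\theta/\eps)^{4/\theta}$. At most $\gamma(\ell^{1-\theta})-\gamma(\ell)$ links contain a piece longer than $\ell^{1-\theta}$. At most $\K\ell^{-\theta/6}$ links contribute more than $\ell^{\theta/6}$ to $\K$, counting their two end junctions. If $\gamma_*(\ell)$ is the number of the other links, then
\begin{equation}\label{rec}
2\gamma(\ell)\le\gamma(\ell^{1-\theta})+\K\ell^{-\theta/6}+\gamma_*(\ell).
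\end{equation}

Let $Q$ be one of these other links, lying between plateaus $P$ and $P'$, and let $t$ be the level of $P$. It has at most $2\ell^{\theta/6}$ pieces, so $|Q|\le2\ell^{1-5\theta/6}$. Their levels are within $\ell^{\theta/6}$ of $t$. Hence
\[
w^t(Q)\le2\eps|Q|+\ell^{\theta/6}+2|Q|\ell^{\theta/3}\le7\ell^{1-\theta/2}\le c_\alpha\eps\ell^{1-\alpha}.
\]
By minimality, $P$ and $P'$ must have different levels. For $j=\lfloor\ell\rfloor$ there are at least $j-|Q|\ge(1-\theta)\ell$ pairs $(c,c+j)$ in $P\times P'$. Thus $\sum_c(\hat m_{c+j}-\hat m_c)^2\ge(1-\theta)\ell\,\gamma_*(\ell)$, and
\[
\int_{\ell_0}^\infty\gamma_*(\ell)\frac{d\ell}\ell\le(1+C\theta)E.
\]
Integrating \eqref{rec} gives $2\NN\le4\K\log\ell_0+\frac{\NN}{1-\theta}+\frac6\theta\K+(1+C\theta)E$, which is the claim.
\end{proof}

\subsection{Removing the skeleton}
We take $\eps=\eps_1/\sqrt b$. Here $\eps_1$ is smaller than a universal constant required in Lemma \ref{cuts}.

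\begin{prop}\label{peierls}
For $b>2$ one can choose $\theta,\eps_1,\tau>0$ and $\kappa_0(b)$, independently of $p,q$, so that for $\kappa\ge\kappa_0(b)$ and all $n$,
\[
\sum_{h:\ \nu\ge2}e^{-H_n(h)+\tau\Xi(h)}\le\frac12Z_n .
\]
One can take $\kappa_0(b)=0$ for $b$ larger than a universal constant $b_0$.
\end{prop}

\begin{proof}
Let $e_i=(h-\hat h)\mathbf 1_{P_i}$. Choose $s_i\in[0,q)$ with $ps_i\equiv t_i-t_1\pmod q$, so that $g_{t_1}(\cdot+s_i)-g_{t_i}$ is constant. Put
\[
e_i'=e_i(\cdot-s_i),\qquad Th=g_{t_1}+\sum_ie_i'.
\]
Since $e_i$ vanishes near the ends of $P_i$, the function $e_i'$ is supported in $P_i$ and $Th$ has increments in $\{0,1\}$. The level $t_1$ can be read from the first cell of $Th$. So $h$ is determined by $Th$ and the skeleton.

The energy $H_n$ is quadratic in $h$ and vanishes on ground states. Therefore
\begin{align*}
H_n(h)-H_n(Th)={}&H_n(\hat h)-\sum_i\sum_{x,y}J(x-y)\,e_i(x)\,(\hat h-g_{t_i})(y)\\
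&-\sum_{i<j}\sum_{x,y}J(x-y)\big(e_i(x)e_j(y)-e'_i(x)e'_j(y)\big)\\
&+\sum_i\big(H_n(g_{t_i}+e_i)-H_n(g_{t_1}+e_i')\big).
\end{align*}
We bound the three sums with Lemma \ref{cells} and \eqref{abel}. In the first two, $x$ and $y$ lie in different pieces and at least ten cells apart, which is beyond the range of $W$. Below, $c$ and $c'$ range over cells in different pieces. The first sum is at most
\[
Cb\eps\sum_{c,c'}\frac{(\hat m_c-\hat m_{c'})^2+\hat\lambda_{c'}}{(|c-c'|+1)^2}\le Cb\eps(E+\K).
\]
In the second, the translations change $J$ by at most $Cb|c-c'|^{-3}$. So it is at most $Cb\eps^2\sum_{c,c'}|c-c'|^{-3}\le Cb\eps^2(\nu-1)$.

In the third, $H_n(g_{t_1}+e_i')$ is the energy of $g_{t_i}+e_i$ in the box translated by $-s_i$. The two energies differ by pairs with one point in $I_{-1}\cup I_{n-1}$. By \eqref{cellid},
\begin{equation}\label{shift}
\big|H_n(g_{t_i}+e_i)-H_n(g_{t_1}+e_i')\big|\le Cb\sum_{c\in P_i}w_c^{t_i}\big((c+1)^{-2}+(n-c)^{-2}\big)\le Cb\eps ,
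\end{equation}
and the term $i=1$ vanishes. With \eqref{Xi} we obtain
\[
H_n(h)-H_n(Th)\ge(1-C\eps)\Xi .
\]
The functions $h$ with a given skeleton thus contribute at most $Z_ne^{-(1-C\eps-\tau)\Xi}$ to the sum in the statement.

Since $b>2$, we can choose $\theta,\eps_1,\tau$ and $s\in(1,2]$, depending only on $\min(b,4)$, with $C\eps+\tau\le\frac12$ and $(1-C\eps-\tau)\frac b2\ge s(1+C\theta)$. By Lemma \ref{entropy},
\[
(1-C\eps-\tau)\Xi\ge s\NN+A\K,\qquad A=\tfrac14\big(\tfrac b4+\kappa\big)-2C_\theta\log(\sqrt b/\eps_1).
\]
The constant $A$ is as large as we wish if $\kappa$ is large, or if $b$ is large.

For fixed $\nu$, the sum of $e^{-s\NN}$ over the lengths is at most $\nu\zeta(s)^{\nu-1}$. The sum of $e^{-\K}$ over levels and shapes is at most $C^\nu$, and $\K\ge(\nu-1)/2$. The total is therefore at most $Z_n\sum_{\nu\ge2}\nu\zeta(s)^{\nu-1}C^\nu e^{-(A-1)(\nu-1)/2}$, which is less than $Z_n/2$ for $A$ large.
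\end{proof}

\section{From Skeletons to a Limiting Profile}
We return to the ring and assume Hypothesis \ref{hyp}. From now on constants may depend on $p,q,\beta,\kappa$, but not on $M$ or $k$. We always have $L\to\infty$, and we write $k=\infty$ for the regime of Theorem \ref{main}. The average over a set $I$ of sites is denoted by $\av\cdot_I$.

\subsection{Two a priori estimates}
For $h,h'\in\mathcal H$ let $d=h-h'$. By \eqref{H},
\begin{equation}\label{pair}
\mu(h)\mu(h')=\Phi(h+h',|d|)\exp\Big(\frac12\sum_{\{u,v\}\subset\Z_M}J_M(u-v)d_ud_v\Big)
\end{equation}
for some function $\Phi$. The set $\mathcal H$ is a distributive lattice, and \eqref{pair} gives
\[
\mu(h)\mu(h')=e^{-\Gamma}\mu(h\vee h')\mu(h\wedge h'),\qquad\Gamma=\sum_{\{u,v\}}J_M(u-v)(d_ud_v)_- .
\]
We use the four functions theorem \cite{AD}. It states that if nonnegative functions on a finite distributive lattice satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. It extends to $\mathcal H$ by exhaustion.

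\begin{lem}\label{four}
Let $I$ be an interval of at most $M$ sites and $\mathcal A,\mathcal B\subset\mathcal H$.
\begin{enumerate}
\item If $\Gamma\ge\gamma+|\av{\phi\vee\phi'}_I|+|\av{\phi\wedge\phi'}_I|$ on $\mathcal A\times\mathcal B$, then $\mu(\mathcal A)\mu(\mathcal B)\le Ce^{-\gamma}$.
\item If $\mathcal A,\mathcal B$ are invariant under adding constants and $\av{|d-\av d_I|}_I\ge t$ on $\mathcal A\times\mathcal B$, then $\PP(\mathcal A)\PP(\mathcal B)\le Ce^{-ct^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim take $f_1=e^\gamma\mu\mathbf 1_{\mathcal A}$, $f_2=\mu\mathbf 1_{\mathcal B}$ and $f_3=f_4=\mu\,e^{-|\av\phi_I|}$.

For the second, keep only the height functions with $\av\phi_I\in[0,1)$. Then $|\av d_I|<1$ and $S:=\av{|d|}_I\ge t-1$. The two averages in the first claim add up to at most $2+S$. Since $d$ cannot take opposite signs at neighbouring sites, $\Gamma\ge\beta\av{d_+}_I\av{d_-}_I\ge\beta(S^2-1)/4$. Now apply the first claim.
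\end{proof}

\begin{lem}\label{box}
Let $n=\lfloor L/q\rfloor-1$. The skeleton of $h$ in any box of $n$ consecutive cells satisfies $\EE[\NN+\K+E]\le C\log L$.
\end{lem}

\begin{proof}
Choose boxes $B_i\subset[iL,(i+1)L)$ of $n$ cells for $0\le i<\bar k$. Normalize $H$ by using $\omega$ for $r\le L$ and the squares for $r>L$ in \eqref{H}. All terms are nonnegative, so $H\ge\sum_iH_n(h|_{B_i})$. The restrictions to the boxes determine $\eta$ up to $C^{\bar k}$ choices. By Proposition \ref{peierls},
\[
\sum_\eta e^{-H+\tau\sum_i\Xi_i}\le(CZ_n)^{\bar k}.
\]

We now bound the partition function from below. The function $\bar h(x)=\lfloor Nx/M\rfloor$ belongs to $\mathcal H$ and equals $g_i$ on $B_i$. Take $\bar k$ box configurations $h_i$, each consisting of a single plateau. Translate the deviation of $h_i$ from its ground state to level $i$, as in the definition of $T$, and add it to $\bar h$ on $B_i$. This gives $h=\bar h+e\in\mathcal H$, and the map is at most $q^{\bar k}$ to one.

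By \eqref{shift}, pairs within a box contribute at most $\sum_iH_n(h_i)+C\bar k$ to $H(h)$. Any other pair $x,y$ contributes at most $CJ(x-y)(1+e(x)^2+e(y)^2)$. By Lemma \ref{cells} and \eqref{abel}, these add up to at most $C\bar k\log L$. Single plateaus carry at least half of $Z_n$, so $\sum_\eta e^{-H}\ge(L^{-C}Z_n)^{\bar k}$.

Thus $\EE e^{\tau\sum_i\Xi_i}\le L^{C\bar k}$. Jensen's inequality and translation invariance give $\EE\,\Xi\le C\log L$, and Lemma \ref{entropy} concludes.
\end{proof}

\subsection{Passing to the limit}
Normalize $h$ by $\av\phi_{[0,L)}\in[0,1)$, and consider the signed measure
\[
F_M=\frac qL\sum_{x\in\Z}(h-g_0)(x)\,\delta_{x/L}.
\]

\begin{prop}\label{limit}
Every sequence has a subsequence along which the height functions can be realized on one probability space so that the following holds almost surely. There are an integer-valued step function $\m$ with locally finitely many jumps, and a function $\varpi$ with $|\varpi|\le2\eps$, such that, with $F=\m+\varpi$,
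\begin{gather}
F_M(I)\to\int_IF,\qquad\limsup_M\frac qL\sum_{x/L\in I}|h-g_t|(x)\le\int_I(|\m-t|+2\eps)\label{conv}
\end{gather}
for all bounded intervals $I$ and all $t\in\Z$, and
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_M\ L\sum_{|x|>RL}|\phi(x)|\,x^{-2}=0 .
\end{equation}
The law of $F$ modulo $q\Z$ is invariant under translations and under $F\mapsto F+1$. For all $r<\infty$,
\begin{equation}\label{moments}
\Big\|\int_s^{s+1}F-\int_0^1F-s\mathbf 1_{k\ne0}\Big\|_{L^r}\le C_r\log(2+|s|).
\end{equation}
\end{prop}

\begin{proof}
In a box, call a piece long if it has more than $\sqrt n$ cells. There are at most $1+2\NN/\log n$ long pieces. If two of them have levels $t,t'$, then $\sum_c|\hat m_{c+j}-\hat m_c|\ge j|t-t'|$ for all $j\le\sqrt n$. Hence $|t-t'|\le CE/\log n$. By Lemma \ref{box}, the number of long pieces and their level differences are tight.

The other pieces cover at most $(2\K+1)\sqrt n$ cells, and their levels differ from any level of the box by at most $\K$. Their contribution to \eqref{conv} therefore tends to zero in probability. On long pieces we use Lemma \ref{cells} and the third part of Lemma \ref{plateau}. Covering $\R$ by overlapping boxes gives tightness of $F_M$ and of the measures in \eqref{conv}, and every limit has the stated form. The step functions of overlapping boxes agree, because $\m$ is the integer nearest to $F$.

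Next let $I,I'$ be intervals of $\lfloor L/2\rfloor$ sites at distance $sL$. We claim that
\begin{equation}\label{osc}
\big\|\av{|\phi-\av\phi_I|}_{I'}\big\|_{L^r}\le C_r\log(2+s).
\end{equation}
For $I=I'$ this variable is tight by the above, so it has Gaussian tails by Lemma \ref{four}. If $I_1\subset I_2$ with $|I_2|\le\min(2|I_1|,M)$, the same lemma shows that $\av\phi_{I_1}-\av\phi_{I_2}$ has Gaussian tails around its median. Its mean is zero, so it has bounded moments. Up to a period, $I$ and $I'$ are joined by $O(\log(2+s))$ such steps, which proves \eqref{osc}.

This gives \eqref{moments}. It also gives tightness of the finite measures $L^{-1}\sum_x|\phi(x)|(1+x^2/L^2)^{-1}\delta_{x/L}$. Skorokhod's theorem now yields \eqref{conv} and \eqref{tail}.

Translation invariance comes from translations by multiples of $q$ sites. Finally, let $ps\equiv1\pmod q$ with $0<s<q$. Translation by $s$ sites turns $h-g_0$ into $(h-g_0)(\cdot+s)+g_1-g_0$, up to an integer. In the limit it turns $F$ into $F+1$.
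\end{proof}

Summation by parts shows that $Y_M(f)\to-\int f'F$. It remains to identify $F$.

\section{Exchanging Two Samples}
Let $\Q_M$ be $\mu\otimes\mu$ on pairs $(h,h')$, taken modulo adding the same integer to both. It is obtained from two independent normalized samples by summing over the shifts $h'+j$, $j\in\Z$. Proposition \ref{limit}, applied to each sample, gives a limit $\Q$ on pairs $(F,F')$. We only use events on which $j$ is bounded. Put $G=F-F'$. By \eqref{conv},
\begin{equation}\label{dbound}
\frac qL\sum_{x/L\in I}d_x\to\int_IG,\qquad\limsup_M\frac qL\sum_{x/L\in I}|d_x|\le\int_I(|\m-\m'|+4\eps).
\end{equation}

\subsection{The exchange map}
A \emph{window} is an interval of $\ell$ cells, with $q\ell\le M/2$. Given $(h,h')$, open a bond between each pair of sites $u,v$ of the window, independently, with probability $1-\exp(-J_M(u-v)(d_ud_v)_+)$. Let $D_c=\sum_{I_c}|d|$. A \emph{cut} is a cell $c$ in the middle third of the window such that $D_c=0$ and no open bond passes over $c$.

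\begin{lem}\label{cuts}
If $\sum D_c\le5\eps\ell$ on the window and $\ell$ is large, then a cut exists with probability at least a universal constant $c_0>0$.
\end{lem}

\begin{proof}
Constants are universal here. Extend $D$ by zero outside the window. Call $c$ good if $\sum_{|c'-c|\le r}D_{c'}\le100\eps(2r+1)$ for all $r\ge0$. By the Hardy--Littlewood maximal inequality, the middle third contains at least $\ell/6$ good cells. For small $\eps$, $D$ vanishes within distance $4$ of a good cell.

Let $X=\sum_c\mathbf 1_{\{c\text{ is a cut}\}}/\PP(c\text{ is a cut})$, summed over these cells. Then $\EE X\ge\ell/6$. For $c\le c'$, the corresponding term of $\EE X^2$ is
\[
\exp\Big(\sum_{u<I_c,\ v>I_{c'}}J_M(u-v)(d_ud_v)_+\Big)\le\exp\Big(Cb\eps^2\sum_{1\le i,j\le\ell}\frac1{(i+j+c'-c)^2}\Big),
\]
by summation by parts. Since $b\eps^2=\eps_1^2$ is small, this is at most $C(\ell/(1+c'-c))^{1/2}$. Thus $\EE X^2\le C\ell^2$, and $\PP(X>0)\ge(\EE X)^2/\EE X^2\ge c_0$.
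\end{proof}

Take two finite families of disjoint windows, the first to the left of the second, all within an interval of fewer than $M$ sites. Suppose each family contains a cut. Let $A$ be the set of sites between the leftmost cuts of the two families. Let $\sigma$ exchange $h$ and $h'$ on $A+M\Z$ and keep the bonds.

The new functions belong to $\mathcal H$, since $d=0$ on the cuts. The map $\sigma$ preserves $h+h'$, $|d|$ and the cuts, so it is an involution. Consider a pair $u\in A$, $v\notin A$ within one window. Its bond is closed. Together with \eqref{pair}, it contributes the factor $\exp(-\frac12J_M(u-v)|d_ud_v|)$, which $\sigma$ does not change. Hence $\sigma$ multiplies the joint weight by $e^{-\Delta}$, where
\begin{equation}\label{Delta}
\Delta=\sum_{\substack{u\in A,\ v\in\Z_M\setminus A\\ \text{not in a common window}}}J_M(u-v)d_ud_v .
\end{equation}
For every $\Psi\ge0$ it follows that
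\begin{equation}\label{exchange}
\int\Psi\,d\Q_M\ge\int\EE_{\rm bonds}\big[\mathbf 1_{\text{both cuts exist}}\,(\Psi\circ\sigma)\,e^{-\Delta}\big]\,d\Q_M .
\end{equation}
We use windows of length proportional to $L$. As the cuts lie in the middle thirds, all pairs in \eqref{Delta} are then at a distance proportional to $L$ or more. So \eqref{dbound} and \eqref{tail} control $\Delta$.

\subsection{The profile is a staircase}
\begin{prop}\label{polar}
There is a constant $\varpi_0$ such that almost surely $\varpi=\varpi_0$ almost everywhere.
\end{prop}

\begin{proof}
By stationarity, $0$ is almost surely a Lebesgue point of $F$ and not a jump of $\m$. Fix $a>0$. Let $\mathcal G_\delta$ be the event that the mean of $G$ on $[-\delta,\delta]$ is at most $-a$, while its mean on $[2\delta,3\delta]$ lies in $[a,1]$. At most one shift $j$ contributes to it. Both means converge to $G(0)$, so $\Q(\mathcal G_\delta)\to0$ as $\delta\to0$.

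Let $\mathcal G=\{\m(0)=\m'(0),\ G(0)>a\}$. We use the two windows $L[-2\delta,-\delta]$ and $L[\delta,2\delta]$. For a pair in $\mathcal G$, take $\delta$ small, depending on the pair, and then $M$ large. Three things hold:
\begin{itemize}
\item both cuts exist with probability at least $c_0^2$, by \eqref{dbound} and Lemma \ref{cuts};
\item the exchanged pair lies in $\mathcal G_\delta$;
\item $|\Delta|\le C$. Indeed, by \eqref{dbound} and \eqref{tail}, $\limsup|\Delta|\le C\delta(\delta^{-1}+C')$, where $C'$ depends on the pair but not on $\delta$.
\end{itemize}
By \eqref{exchange} and Fatou's lemma, $\liminf_{\delta\to0}\Q(\mathcal G_\delta)\ge c\,\Q(\mathcal G)$. Hence $\Q(\mathcal G)=0$.

Invariance under $F\mapsto F+1$ makes $\m(0)\bmod q$ uniform and independent of $\varpi$. So two independent copies of $\varpi(0)$ satisfy $\varpi(0)\le\varpi'(0)+a$ almost surely, for every $a>0$. Thus $\varpi(0)$ is constant, and stationarity concludes.
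\end{proof}

\begin{prop}\label{jumps}
If $k=0$ then $\m$ is constant. Otherwise all jumps of $\m$ equal $+1$, and they form a stationary point process $\X$ of intensity $1$.
\end{prop}

\begin{proof}
Say that an integer $i$ \emph{occurs} if $i=0$, or if $\m$ has a jump of size $i$ with positive probability. Suppose that $i$ and $i'$ occur, with $i-i'\ge2$. By stationarity there is $\delta_0\in(0,\frac12)$ with the following property. For small $\delta$, with probability at least $c\delta$, the function $\m$ has on $[-\delta_0,\delta_0]$ a single jump, of size $i$, located in $(-\delta,\delta)$. When $i=0$ this means that it has no jump there. The same holds for $i'$.

Using invariance under $F\mapsto F+1$, we may also require that the left level is $0$ in the first case and $1$ in the second. For such a pair, $G=-1$ on $[-\delta_0,-\delta]$ and $G\ge1$ on $[\delta,\delta_0]$.

Fix a small $\xi>0$. Divide these two intervals into geometric sequences of subintervals of ratio at most $1+\xi$. Let $\mathcal A$ be the set of $h$ for which
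\begin{itemize}
\item the mean of $F_M$ on each subinterval is within $\xi$ of the value prescribed in the first case, and
\item $\av{|\phi|}_I\le C$, where $I=L[-\delta_0,\delta_0]$.
\end{itemize}
Define $\mathcal B$ in the same way for the second case. By Propositions \ref{limit} and \ref{polar}, both sets have $\mu$-measure at least $c\delta$ for large $M$.

On $\mathcal A\times\mathcal B$, keep in $\Gamma$ only the pairs with $u$ on the left and $v$ on the right, and use $d_\pm\ge\pm d$. This gives, for large $M$,
\[
\Gamma\ge b(1-C\xi)\int_\delta^{\delta_0}\!\!\int_\delta^{\delta_0}\frac{ds\,ds'}{(s+s')^2}\ge b(1-C\xi)\log\frac1\delta-C .
\]
By Lemma \ref{four}, $\delta^2\le C\delta^{b(1-C\xi)}$. Since $b>2$, this fails for small $\xi$ and $\delta$.

So all jumps equal $+1$, or all equal $-1$. By \eqref{moments} the mean slope of $\m$ is $\mathbf 1_{k\neq0}$, and the claim follows.
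\end{proof}

We have now shown that $Y_M(f)\to\sum_{a\in\X}f(a)$, with $\X$ empty if $k=0$. For $k\neq0$, the monotonicity of $\m$ and \eqref{moments} give $\|\m(s)-\m(0)-s\|_{L^r}\le C_r\log(2+|s|)$. A union bound over integers shows that
\begin{equation}\label{discrepancy}
\sup_{s\in\R}\frac{|\m(s)-\m(0)-s|}{(1+|s|)^{1/8}}\quad\text{is tight, uniformly in }1\le k\le\infty .
\end{equation}

\section{Universality of the Fractional Charges}
For finite $k\ge1$, the set $\X$ consists of $k$ points of $\T=\R/k\Z$, and we put $S(s)=\sin(\pi s/k)$. For $k=\infty$ we put $\T=\R$ and $S(s)=s$. In both cases $L^2J_M(Ls)\to\beta\,\mathsf J(s)$, where $\mathsf J=-(\log|S|)''$.

Let $B$ be a bounded open interval of $\T$ and $\xi=\X\setminus B$. Fix $a_0\in B$, and for $a\in B$ set
\[
\Omega(a;\xi)=\prod_{s\in\xi}\Big|\frac{S(a-s)}{S(a_0-s)}\Big|^b .
\]
For $k=\infty$ this is the limit of the products over $|s|<R$, which exists by \eqref{discrepancy}.

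\begin{prop}\label{gibbs}
Given $\xi$ and the number of points in $B$, these points have a density proportional to $\prod_{i<j}|S(a_i-a_j)|^b\prod_i\Omega(a_i;\xi)$. For finite $k$, $\X$ has law $\mathrm{C}b\mathrm{E}_k$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit of the exchange.} Let $B=(s_1,s_2)$ have length less than $1/2$. Let $\Q_B$ be the restriction of $\Q$ to the event that $\m=\m'$ at $s_1$ and at $s_2$. Let $\sigma_B$ exchange $F$ and $F'$ on $B\subset\T$.

Divide each interval $L[s_i-\delta,s_i+\delta]$ into $j$ windows. Suppose that $\m$ and $\m'$ have no jump in $[s_i-\delta,s_i+\delta]$. Then both families contain a cut with probability at least $1-2(1-c_0)^j$ for large $M$. By Proposition \ref{polar}, $G=\m-\m'$ vanishes on the windows. So, wherever the cuts are, the exchanged pair converges to $\sigma_B(F,F')$. By \eqref{dbound} and \eqref{tail},
\[
\Delta\to\Delta_B:=b\int_B\int_{\T\setminus B}\mathsf J(s-s')G(s)G(s')\,ds'\,ds .
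\]
Apply \eqref{exchange} to a bounded continuous $\Psi\ge0$ which vanishes for large relative shifts. Let $M\to\infty$, then $j\to\infty$, then $\delta\to0$. We obtain $(\sigma_B)_*(e^{-\Delta_B}\Q_B)\le\Q_B$. Since $\sigma_B$ is an involution which changes the sign of $\Delta_B$, equality holds.

\emph{Step 2: one point.} The image of $q\Q_B$ under $(F,F')\mapsto(\X,\X')$ is the law of two independent copies of $\X$, restricted to the event that they have the same number of points in $B$. Suppose each has one point in $B$, namely $a$ and $a'$. Integration by parts gives
\[
e^{-\Delta_B}=\frac{\Omega(a';\xi)\,\Omega(a;\xi')}{\Omega(a;\xi)\,\Omega(a';\xi')} .
\]
So on the event that $B$ contains one point, the law of $(a,\xi)$ divided by $\Omega$ is a product measure. The conditional law of $a$ is therefore proportional to $\Omega(a;\xi)\lambda_B(da)$, for a deterministic measure $\lambda_B$.

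Take $B$ short enough that this event has positive probability. If $B'\subset B$ and $\lambda_B(B')>0$, the restriction of $\lambda_B$ to $B'$ is proportional to $\lambda_{B'}$. By stationarity, $\lambda_{B'+t}$ is proportional to the translate of $\lambda_{B'}$. Hence for $f,g\in C_c^\infty(B)$ and small $t$,
\[
\lambda_B(f(\cdot-t))\,\lambda_B(g)=\lambda_B(g(\cdot-t))\,\lambda_B(f).
\]
Differentiating at $t=0$ shows that $\lambda_B$ has a density proportional to $e^{za}$, for some $z\in\R$. The model \eqref{model} is invariant under reflection, so $z=0$.

\emph{Step 3: several points.} For a general $B$, divide the conditional law of the ordered points by the claimed density. Apply Step 2 to all short intervals with rational endpoints. The resulting measure is locally translation invariant in each coordinate separately. The set of ordered configurations is connected, so this measure is a multiple of Lebesgue measure. For finite $k$ the same argument applies to cyclically ordered points of $\T$.
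\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Every subsequence has a further subsequence along which $Y_M(f)\to\sum_{a\in\X}f(a)$. Propositions \ref{jumps} and \ref{gibbs} identify $\X$, which gives the first claim. For the second, take $t(x)=\m(x/L)$ in \eqref{conv}. The sum is then at most $3\eps M/q$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\X$ is $\Sine_b$ when $k=\infty$. Let $B=(0,R)$, let $K$ be the number of points of $\X$ in $B$, and let $\xi=\X\setminus B$. Let $\PP^{\rm c}$ be $\mathrm{C}b\mathrm{E}_K$ rescaled to $\R/R\Z$, seen as a law on $B^K$.

\emph{Step 1: comparison with the circular ensemble.} For $a\in B^K$ put $D_a(s)=\#\{a_i\le s\}-Ks/R$. On each component of $B^c$, let $D_\xi$ be the primitive of $\sum_{y\in\xi}\delta_y-ds$ which vanishes at the endpoint of $B$. Call $a$ \emph{regular} if $|D_a|\le R^{1/4}$ and no $a_i$ is within $1/R$ of $\partial B$. Call $(\xi,K)$ \emph{regular} if
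\[
|K-R|\le R^{1/4},\qquad|D_\xi(s)|\le(R+|s|)^{1/4},
\]
and no point of $\xi$ is within $1/R$ of $\partial B$. By \eqref{discrepancy}, both are regular with probability tending to $1$ as $R\to\infty$. Since \eqref{discrepancy} also applies to $\mathrm{C}b\mathrm{E}_K$, we have $\PP^{\rm c}(a\text{ is regular})\ge\frac12$ for regular $(\xi,K)$ and large $R$.

By Proposition \ref{gibbs}, the conditional law of $a$ has a density proportional to $e^{b\mathcal R(a)}$ with respect to $\PP^{\rm c}$, where
\[
\mathcal R(a)=\frac1b\sum_i\log\Omega(a_i;\xi)+\sum_{i<j}u(a_i-a_j),\qquad u(s)=\log\Big|\frac s{\sin(\pi s/R)}\Big| .
\]
Write $\sum\delta_{a_i}=\frac KR\,ds+dD_a$ and integrate by parts. Up to a term independent of $a$,
\begin{align*}
\mathcal R(a)={}&\Big(1-\frac KR\Big)\int_BD_a(s)\log\frac s{R-s}\,ds+\int_B\int_{B^c}\frac{D_a(s)D_\xi(s')}{(s-s')^2}\,ds'\,ds\\
&-\frac12\int_B\int_Bu''(s-s')D_a(s)D_a(s')\,ds'\,ds .
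\end{align*}
Here $|u''(s)|\le C(R-|s|)^{-2}$. In the regular case, $|D_a|$ and $|D_\xi|$ are at most $CR^{1/4}\min(1,R\dist(\cdot,\partial B))$ on $[-R,2R]$. So the right side is $O(R^{1/2}\log R)$. For regular $(\xi,K)$ and every event $\mathcal A$ we obtain
\begin{equation}\label{compare}
\PP(a\in\mathcal A,\ a\text{ is regular}\mid\xi,K)\le2e^{CR^{1/2}\log R}\,\PP^{\rm c}(\mathcal A).
\end{equation}

\emph{Step 2: concentration.} Let $y_1,\dots,y_K$ be the cyclic gaps of $a$. Let $O$ be a bounded Lipschitz function on $\R^j$, and
\[
\bar O=\frac1K\sum_iO(\log y_{i+1},\dots,\log y_{i+j}).
\]
Under $\PP^{\rm c}$ the gaps have a density $e^{-\mathsf H}$ on a simplex. The function $\mathsf H+b\sum\log y_i$ is convex, because $-\log\sin x$ and $-\log(\sin x/x)$ are convex on $(0,\pi)$. Hence
\[
\frac{\mathsf H(y)+\mathsf H(y')}2-\mathsf H\Big(\frac{y+y'}2\Big)\ge b\sum_i\log\frac{y_i+y_i'}{2\sqrt{y_iy_i'}}\ge c\sum_i\min\Big(1,\log^2\frac{y_i}{y_i'}\Big).
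\]
If $|\bar O(y)-\bar O(y')|\ge\delta$, the right side is at least $c_O\delta^2K$. By the Pr\'ekopa--Leindler inequality, two sets on which the values of $\bar O$ differ by $\delta$ have $\PP^{\rm c}$-probabilities with product at most $e^{-2c_O\delta^2K}$. So $\bar O$ concentrates around its median, and hence around its mean, at speed $K$. This beats the factor in \eqref{compare}. Therefore $\bar O-\EE^{\rm c}\bar O\to0$ in probability for the process $\X$.

\emph{Step 3: conclusion.} The stationary processes $\mathrm{C}b\mathrm{E}_K$ converge to $\Sine_b$, and their counts are bounded in $L^2$. So their Palm distributions converge too. Since $K/R\to1$, the mean $\EE^{\rm c}\bar O$ tends to the Palm expectation of $O$ under $\Sine_b$. On the other hand $K/R\to1$ in $L^1$, so by stationarity $\EE\bar O$ tends to the Palm expectation of $O$ under $\X$.

The two processes thus have the same Palm law of gaps. Both are simple, stationary, almost surely nonempty and of intensity $1$, so they have the same law. This identifies every subsequential limit of $Y_M(f)$.
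\end{proof}

\end{document}
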